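\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}
\title{\bf Elastic energies and height selection of steps on vicinal TaC
surfaces beyond the half-space approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Density functional energies of steps on TaC(001) cover heights of one to
three layers, and favor the tallest of these at every orientation. We treat
tall steps at arbitrary spacing by solving the isotropic elastic problem of
a right-angled staircase under surface stress, with two-sided error bounds
and no expansion in the slope. The preferred heights on a nearly flat
surface and on (103), (102) and (101) are in the material-independent ratios
$0.46:0.59:0.70:1$, a trend that agrees with experiment and is opposite to
that of the half-space theory of faceting. We also determine the tangential
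force dipole of a tall step, which is a free parameter of the
Marchenko--Parshin theory. It makes the step repulsion between 4.2 and 5.2
times the value due to the torque dipole alone.
\end{abstract}
\maketitle

Annealed surfaces of the rock-salt carbides TaC, NbC and VC form staircases
of cube faces a few layers high \cite{Zuo110,Zuostep,carbides}. On TaC the
height grows with the angle $\theta$ from (001): the steps are mostly three
layers high on (103), and three or four layers high on (102)
\cite{Zuostep,SC}. Shenoy and Ciobanu \cite{SC} computed ab-initio formation
and interaction energies for heights $n=1,2,3$, and found that the surface
energy decreases with $n$ at all $\theta$. Taller steps were out of reach.
Their result therefore leaves open where the decrease stops, and why the
preferred height depends on the orientation.

Tall steps are the natural domain of elasticity theory. Marchenko
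\cite{Marchenko} showed that surface stress gives facet edges a logarithmic
energy, which selects a finite period. The formula in use for this period
\cite{Shchukin,Metois} places the edge forces on a flat half-space. So does
the Marchenko--Parshin theory of step interactions \cite{MP}, in which the
tangential dipole $D_x$ must be fitted. Kukta and coworkers \cite{Kukta}
included the step geometry to second order in the height, with parameters
taken from atomistic data (see also Ref.~\cite{Connell}). None of these
approximations is controlled on the carbide surfaces, where the edges are
right angles and the steps are comparable in size to the terraces.

In this paper we keep the exact geometry. We will show that the ledge
energy, which is the energy per unit length of step in excess of that of the
terrace, has the large-$n$ form
\begin{equation}
\lambda_n(\theta)=\gamma_0 na+\lambda_c
-\frac{\tau^2}{2E'}\big[k\ln(n\cos\theta)+R(\theta)\big].
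\label{ledge}
\end{equation}
Here $a$ is the layer spacing, $\gamma_0$ and $\tau$ are the energy and
stress of a cube face, $E'=E/(1-\nu^2)$ is the plane-strain modulus,
$\lambda_c$ is a constant core energy, and
\begin{equation}
k=\frac{8}{\pi+2}+\frac{8}{3\pi-2}=2.6334 .
\end{equation}
The logarithm is Marchenko's effect. Our main result is the determination of
$R(\theta)$, which contains no material constants and fixes the orientation
dependence of the step height. In what follows we derive upper and lower
bounds on $R$ for any orientation, compare the resulting heights with
experiment, and then obtain $D_x$.

We model the crystal as an isotropic linear elastic solid in plane strain. It
is bounded by a periodic staircase with terraces of width $L$ and risers of
height $H=na$, so that $\tan\theta=H/L$. Terraces and risers are equivalent
faces, and the mirror that exchanges them allows us to take
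$\theta\le\pi/4$. The surface stress exerts a force $\sqrt2\tau$ along the
bisector of each edge, spread over a core of atomic size. Since all facets
have the same work function, the only electrostatic sources are multipoles
at the edges. Their interactions vanish as $n\to\infty$ at fixed $\theta$,
and all terms that vanish in this limit are omitted from Eq.~(\ref{ledge}).

Let $-\tau\phi$ be the Airy stress function. Then $\phi$ is biharmonic and
periodic, with $\phi=0$ and outward derivative $\partial_n\phi=1$ on the
facets. The function $h=\nabla^2\phi$ is harmonic and decays with depth. Near
an edge of interior angle $\omega$ it is given by the solution for a wedge
loaded at its tip \cite{TG},
\begin{equation}
h\simeq\pm\frac{2\sqrt2}{\omega+\sin\omega}\,\frac{\cos\psi}{r},
\label{wedge}
\end{equation}
plus a square-integrable remainder \cite{Williams}. The angle $\psi$ is
measured from the bisector, and the two signs refer to $\omega=\pi/2$ and
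$3\pi/2$.

Remove a small disk of radius $r_0$ around each edge. By Eq.~(\ref{wedge}),
the contributions of these disks and of their boundaries are independent of
$L$ and $H$ in the limit considered, and we absorb them in $\lambda_c$. The
relaxation energy is minus the stored energy, whose density is
$\tau^2h^2/2E'$ plus a multiple of $\det\nabla\nabla\phi$. The determinant
integrates to a boundary term that vanishes on the facets, where $\nabla\phi$
is constant. For harmonic $v$, Green's identity gives
$\int hv\,dA=\int v\,ds$ apart from the terms on the disks. Taking $v=h$, we
can write the relaxation energy per period as
\begin{equation}
-\frac{\tau^2}{2E'}\Big[2\int h\,ds-\int h^2dA\Big].
\label{dual}
\end{equation}
If $v$ is less singular than $1/r$, the terms on the disks vanish as
$r_0\to0$. The same identity then says that the bracket is stationary under
$h\to h+v$. This passage to harmonic functions is a form of Fichera's duality
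\cite{Fichera}.

We now map one period onto the strip $\zeta=\xi+i\eta$, $|\eta|<\pi/2$. With
$w=x+iz$ and the $z$-axis pointing into the crystal, the
Schwarz--Christoffel map is
\begin{equation}
\frac{dw}{d\zeta}=\frac{H\cos\theta}{\pi}\,e^{-i\pi/4}Z'(\zeta),\qquad
Z'=\frac{e^{\zeta/2}}{q},
\label{map}
\end{equation}
where $q=\sinh\zeta+ic$ and $c=\cos2\theta$. The lower and upper sides of the
strip go to a terrace and a riser, and $\xi=+\infty$ and $-\infty$ go to the
convex and concave edges. The pole $\zeta_0=-2i\chi$, with
$\chi=\pi/4-\theta$, corresponds to infinite depth. The cases $\theta=0$ (an
isolated step) and $\theta=\pi/4$ are understood as limits.

Write $h=\re\Phi$, with $\Phi$ analytic and vanishing at depth, and define an
analytic function $f$ on the strip by $\Phi\,dw=(1-i)f\,d\zeta$.
Equation~(\ref{wedge}) requires
\begin{equation}
f(+\infty)=A=\frac{2}{\pi+2},\quad f(-\infty)=B=\frac{6}{3\pi-2}.
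\end{equation}
On moving the two boundary integrals to the real axis, the bracket in
Eq.~(\ref{dual}) becomes, up to a constant,
\begin{gather}
R[f]=4\,\re\!\int f\,d\xi-\|f\|^2-\re Q[f^2],\label{func}\\
\|f\|^2=\int|f|^2d^2\zeta,\qquad
Q[F]=\int F\,\frac{\overline{Z'}}{Z'}\,d^2\zeta .\nonumber
\end{gather}
The integrands add up to $2A$ and $2B$ per unit length at the two ends of the
strip. By Eq.~(\ref{map}), the disks cut the strip off at $\xi=2\ell$ and
$\xi=-2\ell/3$, up to constants, where $\ell=\ln(H\cos\theta/r_0)$. This
produces the logarithm in Eq.~(\ref{ledge}), with $k=4A+4B/3$. From here on
$R[f]$ denotes the finite part, and its stationary value is $R(\theta)$.

The error bounds rest on the inequality
\begin{equation}
|Q[v^2]|\le\|v\|^2/\sqrt2 ,
\label{fried}
\end{equation}
valid for every $\theta$ and every square-integrable analytic $v$.
Inequalities of this type go back to Friedrichs \cite{Friedrichs}. To prove
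this one, let $\Phi$ correspond to $v$, and sweep out the solid by translating
the staircase along the bisector of its edges. The area swept per unit length
is the same for terraces and risers. On each translate, let $X_t$ and $X_r$ be
the integrals of $\Phi^2|dw|$ over a terrace and a riser. Cauchy's theorem and
periodicity give $X_t+iX_r=0$. Hence
$|X_t+X_r|=(|X_t|+|X_r|)/\sqrt2\le\int|\Phi|^2|dw|/\sqrt2$, and integration
over the translates gives Eq.~(\ref{fried}). It follows that $R[f]$ has a
unique stationary point, which is a maximum.

Let $p=\tanh(\zeta/2)$. The functions $e_j=p^j(1-p^2)$, $j\ge0$, form an
orthogonal basis of the square-integrable analytic functions. They satisfy
$\|e_j\|^2=4\pi/(j+1)$ and $\int e_jd\xi=4\delta_j/(j+1)$, where $\delta_j$ is
1 for even $j$ and 0 for odd $j$. For a trial function $f=\sum g_je_j$ with the
limits $A$ and $B$, define the residuals
\begin{equation}
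\rho_j=\frac{2\delta_j-\pi\bar g_j}{j+1}-\frac{Q[fe_j]}{4},\quad
N=\sum_j(j+1)|\rho_j|^2 .
\label{resid}
\end{equation}
For $v=\sum v_je_j$ we have
\begin{equation}
R[f+v]-R[f]=8\,\re\!\sum_j\rho_jv_j-\|v\|^2-\re Q[v^2].
\label{incr}
\end{equation}
The exact solution is characterized by $\rho_j=0$ for all $j$. Inserting
Eq.~(\ref{fried}) in Eq.~(\ref{incr}) and maximizing over $v$ gives
\begin{equation}
\frac{4(2-\sqrt2)}{\pi}N\le R(\theta)-R[f]\le\frac{4(2+\sqrt2)}{\pi}N .
\label{bounds}
\end{equation}
At the maximum, $\|v\|^2+\re Q[v^2]=4\,\re\sum\rho_jv_j$, so the error $v$ of
the trial function obeys
\begin{equation}
\sum_j\frac{|v_j|^2}{j+1}\le\frac{(2+\sqrt2)^2}{\pi^2}N .
\label{verr}
\end{equation}
Since the basis is complete, the bounds can be made as close as desired.

All the integrals in Eq.~(\ref{resid}) can be found explicitly. Given $F$,
choose $G$ with $G'=F/Z'$. Stokes' theorem gives
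$Q[F]=\frac i2\oint[G-G(\zeta_0)]\,d\bar Z$, and $d\bar Z=\mp i\,dZ$ on the
lower and upper sides. The product $[G-G(\zeta_0)]Z'$ has no pole, so both
sides can be moved to the real axis:
\begin{equation}
Q[F]=\int GZ'\,d\xi-\Omega\,G(\zeta_0),
\label{line}
\end{equation}
where $\Omega=\int Z'd\xi=\pi e^{-i\pi/4}/\cos\theta$. Put
$u_j=Q[p^j/q]/2$. Since $(1-p^2)q=2p+ic(1-p^2)$,
\begin{equation}
m_j\equiv Q[e_j]/4=u_{j+1}+\tfrac{ic}{2}(u_j-u_{j+2}).
\label{mom}
\end{equation}
The choice $G=p^je^{-\zeta/2}$ in Eq.~(\ref{line}) gives, for $j\ge0$,
\begin{equation}
j(u_{j-1}-u_{j+1})-u_j=I_j-\pi(1-i\tan\theta)\,p_0^{\,j},
\label{rec}
\end{equation}
where $p_0=-i\tan\chi$ and $I_j=\int p^jd\xi/q$. With
$J=4\theta/\sin2\theta$, these elementary integrals are $I_0=-iJ$,
$I_1=(\pi-J)/c$ and
\begin{equation}
2I_{j+1}+ic(I_j-I_{j+2})=4\delta_j/(j+1).
\label{Irec}
\end{equation}
The one remaining starting value follows from $G=\arcsin p$ \cite{seed}:
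\begin{align}
u_0+u_1={}&\frac{2}{\sin2\theta}
\Big[e^{-i\chi}Y\big(\tfrac\pi2-\chi\big)+ie^{i\chi}Y(\chi)\Big]\nonumber\\
&+i\Omega\,\mathrm{arsinh}(\tan\chi),
\label{u1}
\end{align}
with $Y(\chi)=\int_0^\chi s\,ds/\sin s$.

\begin{table*}
\begin{tabular}{l cccc}
\hline\hline
 & isolated step & (103) & (102) & (101)\\
\hline
$c=\cos2\theta$ & 1 & 4/5 & 3/5 & 0\\
$u_1$ & \ $1.537632-0.462368i$\ \ & \ $0.832597-0.345371i$\ \ &
\ $0.666774-0.250297i$\ \ & $0.522270$\\
$m_0$ & $0.19802+0.87724i$ & $0.34243+0.69540i$ & $0.42770+0.51849i$ & $0.52227$\\
$\epsilon_0$ & $0.12+0.20i$ & $0.05+0.15i$ & $0.02+0.11i$ & $-0.02$\\
$\epsilon_1$ & $-0.02+0.16i$ & $-0.01+0.09i$ & $0.06i$ & $0.01$\\
$\epsilon_2$ & $-0.05+0.08i$ & $-0.02+0.06i$ & $-0.02+0.04i$ & $-0.02$\\
$R[f_0]$ & 1.7427 & 1.5424 & 1.4088 & 1.2509\\
$R[f]$ & 2.2910 & 1.8216 & 1.5515 & 1.2568\\
$N$, terms with $j\le11$ & 0.02288 & 0.01328 & 0.00755 & 0.00066\\
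$N$, upper bound & 0.0432 & 0.0240 & 0.0139 & 0.0015\\
\hline
$R(\theta)$ & 2.308--2.479 & 1.831--1.927 & 1.557--1.612 & 1.257--1.264\\
\hline\hline
\end{tabular}
\caption{Trial functions and the resulting bounds on $R(\theta)$. The entries
are hand evaluations of the formulas in the text \cite{terms}. The listed
$\epsilon_j$ define the trial functions exactly, so their rounding introduces
no error.}
\label{tabR}
\end{table*}

We use the trial functions
\begin{equation}
f=f_0+\epsilon_0e_0+\epsilon_1e_1+\epsilon_2e_2,\qquad f_0=\alpha+\beta p,
\label{trial}
\end{equation}
with $\alpha=(A+B)/2$ and $\beta=(A-B)/2$. The coefficients $g_j$ of $f_0$
equal $\alpha$ for even $j$ and $\beta$ for odd $j$. Only the last term of
Eq.~(\ref{func}) makes $R[f_0]$ depend on $\theta$. Up to terms independent of
$\theta$, which include those from the ends of the strip, Eq.~(\ref{line})
gives
\begin{align*}
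\re Q[e^{\zeta}/q]&=-2(cJ+\pi\tan\theta),\\
\re Q[e^{-\zeta}/q]&=-\tfrac23\big[cJ-\pi(1+2c)\tan\theta\big].
\end{align*}
Now $1=(\sinh\zeta+ic)/q$ and $p=(\cosh\zeta-1+icp)/q$. In the same sense,
therefore, $\re Q[1]=-4S/3$ and $\re Q[p]=-2S/3-2c\,\im u_1$, where
$S=2cJ+\pi(1-c)\tan\theta$. From
$f_0^2=\alpha^2+\beta^2+2\alpha\beta p-\beta^2e_0$ we obtain
\begin{align}
R[f_0]={}&\tfrac43(\alpha^2+\alpha\beta+\beta^2)S\nonumber\\
&+4\alpha\beta c\,\im u_1+4\beta^2\,\re m_0 .
\label{R0}
\end{align}
This fixes our choice of the additive constant in $R$. Both $R[f]$ and the
$\rho_j$ now follow from the moments $m_j$ by Eqs.~(\ref{resid}) and
(\ref{incr}).

We sum the first twelve terms of $N$ directly and bound the rest. Integration
by parts turns Eq.~(\ref{line}) into
\begin{gather}
Q[F]=\int F\mu\,d\xi-\Omega\int_0^{\zeta_0}\frac{F}{Z'}\,d\zeta ,
\label{mu}\\
\mu(\xi)=\pm\int_0^\infty\frac{e^{\pm s/2}q(\xi)}{q(\xi\pm s)}\,ds,\nonumber
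\end{gather}
where the sign is that of $\xi$. The limits of $\mu$ are $\mu_+=2$ and
$\mu_-=-2/3$. We have $|q(\xi\pm s)|\ge e^s|\sinh\xi|$ and
$|q(\xi)-e^{-s}q(\xi\pm s)|\le(1-e^{-s})(c+e^{-|\xi|})$. With $y=|p|$, these
imply
\begin{equation}
|\mu-\mu_\pm|\le M_\pm\big[c(1-y)+\tfrac12(1-y)^2\big]/y ,
\label{mubound}
\end{equation}
where $M_+=4/3$ and $M_-=4/15$. The limits $f_+=A$ and $f_-=B$ satisfy
$2-\pi f_\pm=f_\pm\mu_\pm$, so for $j\ge3$
\begin{equation}
2\rho_j=\int_{-1}^1p^j(f_\pm\mu_\pm-f\mu)\,dp
+\Omega\int_0^{p_0}\frac{p^jf}{Z'}\,dp .
\end{equation}
On the real segment $|f-f_\pm|\le\Gamma(1-y)$, with
$\Gamma=|\beta|+2\sum|\epsilon_l|$. On the imaginary segment
$|f/Z'|\le c(\alpha+\sum|\epsilon_l|)(1-y)^2$. Integrating these bounds for the
trial functions of Table~\ref{tabR} gives \cite{tail}
\begin{equation}
|\rho_j|\le\frac{C}{j(j+1)},\quad C=1.5\,\Gamma+0.6\,c\quad(j\ge12).
\label{tailbound}
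\end{equation}
The terms with $j\ge12$ therefore add at most $0.00357\,C^2$ to $N$.
Equation~(\ref{bounds}) then gives the last row of Table~\ref{tabR}.

\begin{table}
\begin{tabular}{c c c c}
\hline\hline
surface & \ $n^*/n^*_{(101)}$\ \ & \ half-space\ \ & $U/U_{\rm MP}$\\
\hline
$\theta\to0$ & 0.444--0.476 & $\infty$ & 4.2--5.2\\
(103) & 0.577--0.601 & 1.45 & 2.2--3.4\\
(102) & 0.690--0.708 & 1.08 & 1.8--2.4\\
(101) & 1 & 1 & 0.93--1.02\\
\hline\hline
\end{tabular}
\caption{Bounds on the preferred step height, compared with the half-space
formula \cite{Metois,unroll}. The last column is the elastic interaction
energy per step, divided by the Marchenko--Parshin value for $D_x=0$. Its first
entry follows from Eq.~(\ref{Dx}), and the others from Table~\ref{tabR}.}
\label{tabn}
\end{table}

We can now find the preferred step height. The surface energy is
$\gamma_n=\gamma_0\cos\theta+\lambda_n\sin\theta/(na)$. With
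$K=k\tau^2/2E'$, Eq.~(\ref{ledge}) gives
\begin{gather}
\gamma_n(\theta)=\gamma_0(\cos\theta+\sin\theta)
-\frac{K\sin\theta}{na}\Big(1+\ln\frac{n}{n^*}\Big),\label{gamma}\\
n^*(\theta)=e^{1+\lambda_c/K}\,\frac{e^{-R(\theta)/k}}{\cos\theta}.
\label{nstar}
\end{gather}
The energy decreases with $n$ up to $n^*$ and increases beyond it. Among
integers, height $n+1$ is favored over height $n$ exactly when
$n^*>e\,n^{n+1}/(n+1)^n$. For $n=2,3,4,5$ these thresholds are 2.42, 3.44, 4.45
and 5.46. The core energy, the surface stress and the elastic constants all
cancel from ratios of $n^*$, which are listed in Table~\ref{tabn}. The
preferred height more than doubles between a nearly flat surface and (101). The
half-space formula has a period proportional to $1/\sin(\pi\sin^2\theta)$ for
these facets, and gives a height that falls instead.

To compare with the measurements of Zuo and coworkers, we fix the one unknown
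scale from the coexistence of triple and quadruple steps on (102), which
corresponds to $n^*=3.44$. Table~\ref{tabR} then gives $2.8<n^*<3.0$ on (103).
This selects triple steps, the majority species observed there. On (101) we find
$4.8<n^*<5.0$. The measured mean period on that surface is about six lattice
spacings \cite{Zuo110}, or $n\approx6$, so the increase is reproduced but
underestimated.

This comparison is only indicative, because Eq.~(\ref{ledge}) is asymptotic in
$n$ and neglects elastic anisotropy. The first omitted stress field at the
concave edge varies as $r^{-0.456}$ \cite{Williams}, so core corrections are
expected to decay only as $n^{-0.544}$. At the smallest heights they dominate.
The ab-initio formation energies \cite{SC} exceed $\gamma_0na$ by 55, 38 and
$-5$~meV/\AA\ for $n=1,2,3$, whereas $K\approx4$~meV/\AA\ for the typical values
$\tau=100$~meV/\AA$^2$ and $E'=570$~GPa.

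We next consider the interaction energy $U=\lambda_n(\theta)-\lambda_n(0)$. For
widely spaced steps with force dipoles $(D_x,D_z)$ it is \cite{MP,SC}
\begin{equation}
U\simeq\frac{\lambda_n^d}{L^2},\qquad
\lambda_n^d=\frac{\pi(D_x^2+D_z^2)}{3E'},
\label{MPlaw}
\end{equation}
with $D_z=\tau H$. Shenoy and Ciobanu inferred from their data that the elastic
dipole must grow with the step height. Our solution for $\theta=0$ determines
this growth. Far from an isolated step, with $w=re^{i\psi}$, the boundary
conditions on the two terraces give
\begin{equation*}
\phi\simeq-z-\frac H\pi\big(\psi-\tfrac12\sin2\psi\big)
+{\rm const}\times\sin^2\psi .
\end{equation*}
The last two terms are the fields of $D_z$ and $D_x$. They give
$h\simeq(2/\pi r^2)(\pm D_x\tau^{-1}\cos2\psi-H\sin2\psi)$. On the other hand,
Eq.~(\ref{map}) gives $\Phi\simeq2H(1-i)f(\zeta_0)/(\pi w^2)$. Comparing the
two, the exact solution satisfies
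\begin{equation}
\re f(\zeta_0)-\im f(\zeta_0)=1,\quad
\frac{|D_x|}{\tau H}=|1+2\,\im f(\zeta_0)| .
\label{far}
\end{equation}

The point $\zeta_0$, where $p=-i$, now lies on the side of the strip, and
Eq.~(\ref{verr}) does not control $f(\zeta_0)$ directly. We therefore use the
equations $\rho_j=0$ once more. Let $t=(1-p^2)T(p)=\sum t_je_j$, with
\begin{equation}
T=\frac{i}{(1-ip)^2}-\frac{i}{2(1-ip)}+b_0+b_1p ,
\end{equation}
$b_0=0.32+0.23i$ and $b_1=-0.08+0.17i$. Write $t_j=i^{j+1}(j+1)+t_j'$. We
multiply the $j$th equation by $t_j\kappa^j$, sum over $j$, take the real part
and let $\kappa\to1$ from below \cite{abel}. The first part of $t_j$ produces
the value of $f$ at $p=-i$, and $\re\int_{-1}^1T\,dp=0.64$. The result is
\begin{equation}
\frac\pi2\,\im f(\zeta_0)=0.64-\re\sum_jg_j\sigma_j ,
\label{recip}
\end{equation}
where $\sigma_j=\pi\bar t_j'/(j+1)+Q[e_jt]/4$. Because
$(1-p^2)/(1-ip)^2=i/q$ for $c=1$, these coefficients involve only the moments
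already found:
\begin{align}
\sigma_j={}&\frac{\pi\bar t_j'}{j+1}
-\frac{u_j-u_{j+2}+i(u_{j+1}-u_{j+3})}{4}\nonumber\\
&+b_0(m_j-m_{j+2})+b_1(m_{j+1}-m_{j+3}).
\label{sigma}
\end{align}

The terms with $j\le11$ contribute 0.0568 to $N'=\sum(j+1)|\sigma_j|^2$
\cite{terms}. For the others, Eq.~(\ref{mu}) gives
\begin{equation}
\sigma_j=\frac12\int_{-1}^1p^jt\mu\,dp
-\frac\pi2(-i)^j\!\int_0^1y^j[W(y)-i]\,dy ,
\label{sigtail}
\end{equation}
where $W=(1-y)^2T(-iy)\,e^{i(\arctan y-\pi/4)}$. We have $|T|<1$ on $[-1,1]$
and $|W-i|\le(\frac\pi4+\frac12)(1-y)+0.6(1-y)^2$. With Eq.~(\ref{mubound}),
the two terms are at most $2.92/[j(j+1)]$ and $2.16/[j(j+1)]$ for $j\ge12$.
Hence $N'<0.150$.

For the trial function, the moments in Eq.~(\ref{sigma}) telescope. The sums of
$\re\sigma_j$ over even and odd $j$ are $-0.1280$ and $0.0060$, and the right
side of Eq.~(\ref{recip}) is 0.7272. By Eq.~(\ref{verr}) and the Cauchy--Schwarz
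inequality, the exact value differs from this by at most
$(2+\sqrt2)\sqrt{NN'}/\pi<0.088$. Equation~(\ref{far}) now yields
\begin{equation}
1.81<\frac{|D_x|}{\tau na}<2.04 .
\label{Dx}
\end{equation}
As a check, the same procedure with $T=(1-ip)^{-2}+\frac12(1-ip)^{-1}$ gives the
estimate $\re f(\zeta_0)\approx1.44$. Together with
$\im f(\zeta_0)\approx0.46$, this agrees with the first relation in
Eq.~(\ref{far}), which was not imposed on the trial function.

The tangential dipole of a tall step is thus almost twice the torque dipole, and
arises from the geometry alone. The elastic repulsion strength is
\begin{equation}
\lambda_n^d=(4.7\pm0.5)\,\frac{\pi\tau^2a^2}{3E'}\,n^2 .
\end{equation}
The ab-initio values of $\lambda_n^d/n^2$ are 998, 138 and 135~meV\,\AA\ for
$n=1,2,3$ \cite{SC}. The first was attributed to electrostatics, and the other
two are consistent with the $n^2$ law. We do not use them to extract $\tau$,
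because the last column of Table~\ref{tabn} shows that the inverse-square law is
approached slowly. At $L=3H$ the interaction is still well below its dipolar
asymptote.

In summary, we have reduced the elastic energy of a right-angled staircase to an
explicit linear system, with two-sided error bounds at every orientation. The
solution gives parameter-free ratios of the preferred step heights, which
increase with the vicinal angle as they do on TaC, and it fixes the tangential
force dipole of a tall step. The absolute height depends on a single core energy
$\lambda_c$, which must still come from experiment or from an atomistic
calculation.

\begin{thebibliography}{99}

\bibitem{Zuo110}J.-K.~Zuo, R.~J.~Warmack, D.~M.~Zehner and J.~F.~Wendelken,
Phys. Rev. B {\bf 47}, 10743 (1993).

\bibitem{Zuostep}J.-K.~Zuo, J.~M.~Carpinelli, D.~M.~Zehner and
J.~F.~Wendelken, Phys. Rev. B {\bf 53}, 16013 (1996).

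\bibitem{carbides}R.~M.~Tsong {\em et al.}, Surf. Sci. {\bf 366}, 85 (1996);
Y.~Gauthier, M.~Schmid, W.~Hebenstreit and P.~Varga, Surf. Sci. {\bf 547}, 394
(2003).

\bibitem{SC}V.~B.~Shenoy and C.~V.~Ciobanu, {\em Ab-initio density functional
studies of stepped TaC surfaces}, arXiv preprint (October 2002).

\bibitem{Marchenko}V.~I.~Marchenko, Sov. Phys. JETP {\bf 54}, 605 (1981).

\bibitem{Shchukin}O.~L.~Alerhand, D.~Vanderbilt, R.~D.~Meade and
J.~D.~Joannopoulos, Phys. Rev. Lett. {\bf 61}, 1973 (1988); V.~A.~Shchukin and
D.~Bimberg, Rev. Mod. Phys. {\bf 71}, 1125 (1999).

\bibitem{Metois}J.~J.~M\'etois, A.~Sa\'ul and P.~M\"uller, arXiv:0706.2302,
Eq.~(1).

\bibitem{MP}V.~I.~Marchenko and A.~Ya.~Parshin, Sov. Phys. JETP {\bf 52}, 129
(1980).

\bibitem{Kukta}R.~V.~Kukta and K.~Bhattacharya, J. Mech. Phys. Solids {\bf 50},
615 (2002); R.~V.~Kukta, A.~Peralta and D.~Kouris, Phys. Rev. Lett. {\bf 88},
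186102 (2002).

\bibitem{Connell}C.~R.~Connell, R.~E.~Caflisch, E.~Luo and G.~Simms, J. Comput.
Appl. Math. {\bf 196}, 368 (2006).

\bibitem{TG}S.~P.~Timoshenko and J.~N.~Goodier, {\em Theory of Elasticity}, 3rd
ed. (McGraw-Hill, New York, 1970), Chap.~4. A line force $F$ directed into a
wedge along its bisector produces the purely radial stress
$-2F\cos\psi/[(\omega+\sin\omega)r]$.

\bibitem{Williams}M.~L.~Williams, J. Appl. Mech. {\bf 19}, 526 (1952). The
finite-energy stress fields of a free wedge vary as $r^{s-1}$, where
$\sin s\omega=\pm s\sin\omega$ and $\re s>0$. The smallest root for
$\omega=3\pi/2$ is $s=0.544$.

\bibitem{Fichera}G.~Fichera, Atti Accad. Naz. Lincei Rend. {\bf 19}, 411 (1955).

\bibitem{Friedrichs}K.~Friedrichs, Trans. Am. Math. Soc. {\bf 41}, 321 (1937).
Explicit constants for star-shaped domains are given by C.~O.~Horgan and
L.~E.~Payne, Arch. Ration. Mech. Anal. {\bf 82}, 165 (1983).

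\bibitem{seed}With $p=\sin s$, the integral in Eq.~(\ref{line}) becomes
$\int_0^{\pi/2}s\sin s\,(8-4ic\cos^2s)\,ds/(4\sin^2s+c^2\cos^4s)$. The
denominator equals $4(1-\cos^2\chi\cos^2s)(1-\sin^2\chi\cos^2s)$. Partial
fractions and the identity
$\int_0^{\pi/2}s\sin s\,ds/(1-\sin^2\chi\cos^2s)=Y(\chi)/\sin\chi$ give
Eq.~(\ref{u1}).

\bibitem{terms}The values of $10^5(j+1)|\rho_j|^2$ for $j=0,\dots,11$ are as
follows. Isolated step: 10, 5, 7, 364, 573, 531, 327, 103, 118, 118, 92, 41.
(103): 2, 1, 1, 410, 332, 177, 139, 81, 71, 45, 41, 28. (102): 9, 14, 5, 232,
188, 88, 78, 42, 40, 23, 23, 14. (101): 2, 6, 3, 0, 30, 0, 13, 0, 7, 0, 4, 0.
The values of $10^4(j+1)|\sigma_j|^2$ are 34, 0, 35, 91, 244, 83, 4, 12, 42, 19,
1, 3. For (103) and (102), Eq.~(\ref{Irec}) amplifies rounding errors, and it
was started with fifteen digits.

\bibitem{tail}For $j\ge12$, the quantity $j(j+1)\int_0^1y^{j-1}(1-y)^l\,dy$ is
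at most 1, $1/7$ and $1/35$ for $l=1,2,3$. Use
$|f\mu-f_\pm\mu_\pm|\le|\mu_\pm||f-f_\pm|+|f||\mu-\mu_\pm|$ and
$|f|\le f_\pm+\Gamma(1-y)$. The real segment then contributes at most
$(1.345+0.115c)\Gamma+0.368c+0.027$ to $j(j+1)|\rho_j|$. The imaginary segment
contributes at most $2\pi c(\alpha+\sum|\epsilon_l|)/(35\cos\theta)\le0.2c$. For
the four trial functions $\Gamma=1.187$, 0.833, 0.643 and 0.310, and in each case
the sum is below $1.5\Gamma+0.6c$.

\bibitem{unroll}That formula projects the edges on the mean surface. Unrolling
the staircase onto a plane instead would give the ratios 0.64, 0.71, 0.77 and 1.
These have the right trend, but the first three lie outside the bounds.

\bibitem{abel}For $\kappa<1$, the terms of order $1/j$ that cancel in
Eq.~(\ref{sigtail}) leave a multiple of
$\kappa^j/(j+1)-\int_0^1y^j(1-y)^2(1-\kappa y)^{-2}dy$. With $s=j(1-\kappa)$,
this is $O(j^{-1}\min\{s^{1/2},s^{-1}\})$. All other terms are $O(j^{-2})$
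uniformly in $\kappa$. Thus $\sum(j+1)|\sigma_j|^2$ stays bounded while each
$\sigma_j$ converges, which justifies the limit for the square-integrable part of
$f$. For the part $f_0$, the limit follows from Abel's theorem and dominated
convergence in Eq.~(\ref{mu}).

\end{thebibliography}
\end{document}
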